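\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Vect}{\mathrm{Vec}}
\DeclareMathOperator{\Fun}{Fun}
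\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FP}{FPdim}

\title{Fiber products of condensable algebras and their classification by boundary defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we study the fiber products $D=A\times_MB$ of condensable algebras, which Lin and Zheng associated with critical points of boundary phase transitions. We prove that $A\ot_DB$ is the image of $A\ot B$ in every sufficiently long product $M\ot_BM\ot_A\cdots\ot_AM$, with an optimal bound on the length. From this we classify the common subalgebras of any finite family of condensable algebras by subcategories of defects. In particular, every common subalgebra of two Lagrangian algebras comes from a single defect. We also compute the bulk domain wall attached to $A\ot_DB$ for all $A$, $B$ and $D$, and decide exactly when it is trivial. The ambient braided finite tensor category may be degenerate and non-semisimple, the characteristic is arbitrary, and no indecomposability is assumed.
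\end{abstract}

\tableofcontents

\section{Introduction}

The gapped boundaries of a 2+1D topological order $\cC$ are labeled by Lagrangian algebras, and the 0+1D defects between two of them form an invertible bimodule category \cite{KK,Kong}. Chatterjee and Wen \cite{CW} related a continuous transition between the boundaries $\cC_A$ and $\cC_B$ to a common subalgebra of $A$ and $B$. Lin and Zheng \cite{LZ} proposed that a defect $x$ selects this subalgebra, namely the fiber product $A\times_{Z(x)}B$ over the full centralizer of $x$.

Their main theorem \cite[Theorem 1.1]{LZ} concerns condensable algebras $A,B$ in a non-degenerate braided fusion category over $\mathbb C$. It has three parts. A fiber product $A\times_MB$ is condensable. A common subalgebra $D$ is the fiber product over $M=A\ot_DB$. Finally, $\Fun_{\cC_A|\cC_B}(\cC_M,\cC_M)\simeq\cC$ for this $M$, provided that $A,B$ are Lagrangian and $M$ is indecomposable. The last part is what connects $D$ with a defect. Its hypothesis is restrictive: we will see that it forces $\cC_D^\loc$ to be the center of the representation category of a Hopf algebra. The theorem also does not say which algebras are of the form $A\ot_DB$, or which defects have the same fiber product.

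We answer these questions and remove the hypotheses. We work in finite tensor categories over an algebraically closed field $k$. A \emph{division algebra} is an algebra that is simple as a right module over itself, and a \emph{condensable algebra} is a commutative division algebra. In a fusion category over $\mathbb C$ these are the 1d and 2d condensable algebras of \cite{LZ}. A \emph{common subalgebra} of $A_1,\dots,A_n$ is a subalgebra $D\subset A_1\times\dots\times A_n$ whose projections are monomorphisms. Thus the embeddings are part of the data.

The first theorem needs no braiding. Given algebra homomorphisms $A\to M\leftarrow B$, set
\[
M_0=M,\qquad M_{s+1}=M_s\ot_BM\ot_AM .
\]
Let $K_s(M)$ be the kernel of the $A$-$B$ bimodule map $A\ot B\to M_s$ that sends $1\ot1$ to $1\ot\dots\ot1$.

\begin{theorem}\label{thm:A}
Let $A,B$ be division algebras in a finite tensor category $\cC$.
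\begin{enumerate}
\item Let $A\to M\leftarrow B$ be homomorphisms to a non-zero algebra. Then $D=A\times_MB$ is a division algebra. If $\ell$ is the length of the $A$-$B$ bimodule $A\ot_DB$, then
\[
A\ot_DB=(A\ot B)/K_s(M)\qquad\text{for all } s\ge \ell-1 .
\]
The bound $\ell-1$ is optimal.
\item Suppose that $\cC$ is braided and $A,B$ are condensable. Then $D\mapsto A\ot_DB$ and $M\mapsto A\times_MB$ are inverse bijections between the common subalgebras of $A,B$ and the non-zero quotient algebras $M$ of $A\ot B$ with $K_1(M)=K_0(M)$.
\end{enumerate}
\end{theorem}

Next let $A,B$ be Lagrangian, and let $\cM$ be the category of defects between $\cC_A$ and $\cC_B$ (Section~\ref{sec:defects}). We write $y^L$ for the left dual of a defect $y$. We call a non-zero full subcategory of $\cM$ \emph{saturated} if it is stable under finite direct sums, subquotients, and the operation $(x,y,z)\mapsto x\ot y^L\ot z$. For a common subalgebra $D$, let $\cM_D$ consist of the defects $x$ for which the two maps $D\to A\to Z(x)$ and $D\to B\to Z(x)$ agree.

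\begin{theorem}\label{thm:B}
Let $A,B$ be Lagrangian algebras in a non-degenerate braided finite tensor category $\cC$.
\begin{enumerate}
\item The map $D\mapsto\cM_D$ is an order-reversing bijection from the common subalgebras of $A,B$ to the saturated subcategories of $\cM$.
\item For $0\ne x\in\cM$, we have $D=A\times_{Z(x)}B$ if and only if $\cM_D$ is the smallest saturated subcategory containing $x$. Every common subalgebra arises in this way.
\item For such $x$ and $D$, the category $\cC_D^\loc$ is braided equivalent to the Drinfeld center of the tensor subcategory of $\cC_A$ generated by $x\ot x^L$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:multi} extends this to any number of boundaries and defects. For arbitrary condensable algebras, bimodules take the place of defects. Let $R=A_1\times\dots\times A_n$. A tensor subcategory of ${}_R\cC_R$ is \emph{connected} if it contains a non-zero $A_i$-$A_j$ bimodule for all $i,j$. We denote the braiding by $c$ and the two actions on a bimodule by $l$ and $r$.

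\begin{theorem}\label{thm:C}
Let $A_1,\dots,A_n$ be condensable algebras in any braided finite tensor category $\cC$. Then
\[
D\longmapsto\{X\in{}_R\cC_R \mid l=r\circ c_{D,X}\text{ on }D\ot X\}
\]
is an order-reversing bijection from the common subalgebras of $A_1,\dots,A_n$ to the connected tensor subcategories of ${}_R\cC_R$ that contain every $\cC_{A_i}$.
\end{theorem}

The last theorem computes the bulk domain wall. Let $\cZ$ be the Drinfeld center of $\cC$, with the conventions of Section~\ref{sec:center}. It contains $\cC$ as a braided subcategory.

\begin{theorem}\label{thm:D}
Let $D$ be a common subalgebra of two condensable algebras $A,B$ in any braided finite tensor category $\cC$. Put $M=A\ot_DB$ and $\cW=\Fun_{\cC_A|\cC_B}(\cC_M,\cC_M)$.
\begin{enumerate}
\item We have $\cW\simeq{}_A(\cZ_D^\loc)_B$, and composition of functors corresponds to the tensor product over $M$. If $\cC$ is non-degenerate, then $\cW\simeq\cC\boxtimes{}_A(\cC_D^\loc)_B$.
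\item If $\cC$ is non-degenerate and $A,B$ are Lagrangian, then $\cC_M\simeq\cM_D^\op\boxtimes\cM$ as $\cC_A$-$\cC_B$ bimodules, and
\[
\cW\simeq\Fun(\cM_D^\op,\cM_D^\op)\boxtimes\cC
\]
as monoidal $\cC$-$\cC$ bimodules. All actions are on the second factor. If $\cC$ is also semisimple and $x_1,\dots,x_\ell$ are the simple objects of $\cM_D$, then $M\simeq\prod_tZ(x_t)$ and $\cW\simeq\mathrm{Mat}_\ell(\cC)$.
\item The functor $\cC\to\cW$, $V\mapsto V\ot-$, is an equivalence if and only if $\cC$ is non-degenerate, $A,B$ are Lagrangian, and $M$ is a simple algebra.
\end{enumerate}
\end{theorem}

Apart from \cite{LZ}, the closest earlier results concern subalgebras of a single algebra. Davydov, M\"uger, Nikshych and Ostrik \cite[Theorem 4.10]{DMNO} matched the subalgebras of a Lagrangian algebra with fusion subcategories; see also \cite{DNRX}. Shimizu and Yadav \cite{SY2} extended this to braided finite tensor categories. They match the subalgebras of $A$ that contain its transparent part with the tensor subcategories between $\cC_A^\loc$ and $\cC_A$. The case $n=1$ of Theorem~\ref{thm:multi} is due to these authors. Theorem~\ref{thm:C} covers several algebras, and it also reaches the subalgebras that do not contain the transparent part. That a subalgebra of a condensable algebra is condensable is known from \cite[Proposition 5.6]{OU}.

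Our main tool, Theorem~\ref{thm:descent}, is a version of Sweedler's predual of the Jacobson--Bourbaki theorem \cite{Sw} for several algebras in a finite tensor category. Versions for module algebras over Hopf algebras appear in \cite[Theorem 3.4.1]{Am} and \cite[Theorem 7.11]{Sk}. The idea of viewing the algebra as a simple comodule comes from this line of work; see also \cite{GT}. We combine it with the exactness theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ}. In the semisimple case, composition of full centralizers is studied in \cite{DKR}, the decomposition of $A\ot B$ into pieces labeled by simple defects is discussed in \cite[Section 4.8]{ABMV}, and composite domain walls are treated in \cite{KZ,HBJP}.

The plan of the paper is the following. Section~\ref{sec:physics} gives the physical reading of the results, and Section~\ref{sec:prelim} collects the facts we use. Theorem~\ref{thm:A} is proved in Section~\ref{sec:fiber}, Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:class}, and Theorem~\ref{thm:D} in Section~\ref{sec:wall}. Section~\ref{sec:examples} contains examples.

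\section{Physics of defects at a boundary critical point}\label{sec:physics}

In the picture of \cite{LZ}, the boundary at a transition consists of alternating segments of $\cC_A$ and $\cC_B$, joined by a defect $x$ and its dual. Seen from a distance, a stretch of such a boundary is a composite defect $x\ot x^L\ot x\ot\dots\ot x$. One therefore expects the critical point to depend only on the collection of defects that occur in these composites.

If the proposal of \cite{LZ} is accepted, Theorem~\ref{thm:B} says that the critical algebra remembers exactly this collection. Two defects give the same critical algebra precisely when each is built from composites of the other. The categorical symmetry $\cC_D^\loc$ of the critical point is the center of the category of boundary excitations created by shrinking the $\cC_B$-segments. Theorem~\ref{thm:multi} gives the same description of the multiphase points introduced in \cite[Section 2]{LZ}.

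\begin{remark}
This interpretation plays no role in the proofs. We make no claim that a continuous transition exists for a given $D$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebras in finite tensor categories}

We follow the terminology of \cite{EGNO}. Module categories are finite, with action $\odot$ and internal hom $[-,-]$, and $\Fun$ denotes right exact $k$-linear functors. A \emph{topologizing} subcategory is a full subcategory stable under finite direct sums and subquotients. A \emph{tensor subcategory} is a topologizing subcategory that contains $\one$ and is stable under tensor products and both duals $x^L,x^R$. Formulas written with elements never involve a braiding; they abbreviate identities of morphisms. An identity morphism is often denoted by its object.

An algebra $E$ in a finite tensor category $\cC$ is \emph{exact} if $\cC_E$ is an exact $\cC$-module. For a condensable algebra $A$, we regard $\cC_A$ as the tensor category of bimodules with $l=r\circ c_{A,X}$. Its subcategory $\cC_A^\loc$ of local modules is defined by $r=r\circ c_{A,X}\circ c_{X,A}$. We call $A$ \emph{Lagrangian} if $\cC_A^\loc\simeq\Vect$. A bar denotes reversal of the braiding. We use the following known results.

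\begin{itemize}
\item[(F1)] An algebra is exact if and only if it has no non-zero nilpotent ideal, if and only if it is a finite product of simple algebras \cite[Theorem 7.1]{CSZ}.
\item[(F2)] Every finite $\cC$-module has the form $\cC_E$, and $\Fun_\cC(\cC_E,\cC_{E'})\simeq{}_E\cC_{E'}$ \cite[Sections 2.2, 2.3]{KZ}. If $\cX$ is exact and indecomposable and $0\ne x\in\cX$, then $[x,-]:\cX\to\cC_{[x,x]}$ is an equivalence \cite[Section 7.10]{EGNO}.
\item[(F3)] An additive module functor out of an exact module is exact \cite[Proposition 3.11]{EO}. The criterion in (F1) is left-right symmetric, so $\ot_E$ is exact in each variable when $E$ is exact.
\item[(F4)] Let $\cC\to\cS$ be a surjective tensor functor of finite tensor categories, with right adjoint $I$. Then $I$ is exact and $\FP I(\one)=\FP\cC/\FP\cS$. Moreover, $I$ is a tensor equivalence $\cS\simeq\cC_{I(\one)}$, whose constraint $I(X)\ot_{I(\one)}I(Y)\simeq I(X\ot Y)$ is induced by the lax monoidal structure of $I$. See \cite[Theorem 2.5]{EO}, \cite[Lemma 6.2.4]{EGNO} and \cite[Proposition 5.1]{BN}.
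\item[(F5)] The center $Z(\cS)$ is non-degenerate, has dimension $(\FP\cS)^2$, and surjects onto $\cS$. If $\cC$ is non-degenerate, then $Z(\cC)\simeq\cC\boxtimes\overline\cC$ \cite{EO,Sh}. In that case, for condensable $A$, the category $\cC_A^\loc$ is non-degenerate of dimension $\FP\cC/(\FP A)^2$, and $Z(\cC_A)\simeq\cC\boxtimes\overline{\cC_A^\loc}$ \cite[Theorem 1.1, Corollary 4.2]{SY1}.
\end{itemize}

\subsection{Centers and central cospans}\label{sec:center}

We write the half-braiding of $V\in Z(\cS)$ as $\gamma_{x,V}:x\ot V\to V\ot x$, and braid $Z(\cS)$ by $c_{W,V}=\gamma_{W,V}$. For braided $\cC$ we put $\cZ=\overline{Z(\cC)}$. We view $\cC$ as a braided subcategory of $\cZ$ by giving $V$ the half-braiding $c_{V,-}^{-1}$. The half-braidings $c_{-,V}$ give a copy of $\overline\cC$ in $\cZ$ that centralizes $\cC$. Commutativity and locality do not change when the braiding is reversed.

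\begin{definition}
Let $A,B$ be commutative algebras. A cospan of algebra homomorphisms $f_A:A\to M$, $f_B:B\to M$ is \emph{central} if
\[
m(f_A\ot M)=m(M\ot f_A)\,c_{A,M},\qquad m(f_B\ot M)=m(M\ot f_B)\,c_{M,B}^{-1}.
\]
\end{definition}

The algebra $A\ot B$, with product $(m_A\ot m_B)(A\ot c_{A,B}^{-1}\ot B)$, is a central cospan \cite[Section 4.2]{LZ}, and so are its quotients. For any central cospan, $m(f_A\ot f_B):A\ot B\to M$ is an algebra homomorphism. By naturality of $c$, every $A$-$B$ sub-bimodule of a central cospan is also stable under left multiplication by $B$ and right multiplication by $A$. Hence the sub-bimodules of $A\ot B$ are exactly its two-sided ideals. In particular, $A\ot_DB$ is a quotient algebra of $A\ot B$.

\subsection{Boundaries and their defects}\label{sec:defects}

Let $\cE$ be an indecomposable finite multi-tensor category. Write $\one=\one_1\oplus\dots\oplus\one_n$ with simple summands, and put $\cE_{ij}=\one_i\ot\cE\ot\one_j$. We think of $\cE_{ii}$ as the $i$-th boundary and of $\cE_{ij}$ as a category of defects.

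\begin{itemize}
\item[(F6)] The functor $V\mapsto V\ot\one_i$ is a braided equivalence $Z(\cE)\simeq Z(\cE_{ii})$. The bimodule $\cE_{ij}$ is invertible, and $V\mapsto V\ot-$ is an equivalence $Z(\cE)\simeq\Fun_{\cE_{ii}|\cE_{jj}}(\cE_{ij},\cE_{ij})$ \cite[Theorem 2.5.1, Proposition 2.4.4]{KZ}.
\item[(F7)] The functor $\cE\boxtimes\cE^{\mathrm{rev}}\to\Fun_{Z(\cE)}(\cE,\cE)$, $u\boxtimes v\mapsto u\ot-\ot v$, is an equivalence. This is the double dual theorem \cite[Theorem 7.12.11]{EGNO} for the faithful exact $\cE\boxtimes\cE^{\mathrm{rev}}$-module $\cE$, whose dual category is $Z(\cE)$.
\end{itemize}

Internal homs in $\cE$ are taken in $Z(\cE)$. The algebra $L_i=[\one_i,\one_i]$ is commutative, and (F4) gives $Z(\cE)_{L_i}\simeq\cE_{ii}$. So $L_i$ is condensable, and it is Lagrangian by (F5). Let $\varepsilon_i:L_i\to\one_i$ be the counit, a morphism in $\cE$. For $x\in\cE_{ij}$ we have actions, natural in $x$,
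\[
\alpha_x=\varepsilon_i\ot x:L_i\ot x\to x,\qquad \beta_x=(x\ot\varepsilon_j)\,\gamma_{x,L_j}^{-1}:L_j\ot x\to x .
\]
They correspond to algebra homomorphisms
\begin{equation}\label{eq:cospan}
L_i\xrightarrow{\ \lambda_x\ }Z(x):=[x,x]\xleftarrow{\ \rho_x\ }L_j ,
\end{equation}
which are the maps induced by the $Z(\cE)$-module functors $-\ot x$ and $x\ot-$. This is the critical cospan of \cite[Section 3.3]{LZ}.

\begin{lemma}\label{lem:central}
Let $x,y\in\cE_{ij}$. On $[x,y]$, postcomposition with $\lambda_y$ equals $c_{L_i,[x,y]}$ followed by precomposition with $\lambda_x$. Postcomposition with $\rho_y$ equals $c_{[x,y],L_j}^{-1}$ followed by precomposition with $\rho_x$. In particular, \eqref{eq:cospan} is central.
\end{lemma}
\begin{proof}
The axioms of a half-braiding give, for $V\in Z(\cE)$,
\[
\alpha_{V\ot x}=(V\ot\alpha_x)(c_{L_i,V}\ot x),\qquad \beta_{V\ot x}=(V\ot\beta_x)(c_{V,L_j}^{-1}\ot x).
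\]
Take $V=[x,y]$, and apply the naturality of $\alpha$ and $\beta$ to the evaluation $V\ot x\to y$.
\end{proof}

The next statement is essentially known; see \cite[Proposition 4.8]{DMNO}, \cite[Theorem 5.13]{OU} and \cite{SY3}. We recall the construction because we need its explicit form.

\begin{proposition}\label{prop:realize}
Let $\cS$ be a finite tensor category and $A_1,\dots,A_n\in Z(\cS)$ condensable algebras. There are an indecomposable $\cE$ with $Z(\cE)\simeq Z(\cS)$ and algebra embeddings $A_i\to L_i$. If $A_i$ is Lagrangian, the embedding is an isomorphism.
\end{proposition}
\begin{proof}
Let $a_i$ be a simple quotient of the algebra in $\cS$ underlying $A_i$. Put $a=\prod a_i$ and $\cE={}_a\cS_a$. By (F1), this is a finite multi-tensor category with $\one_i=a_i$. It is indecomposable since $a_i\ot a_j\ne0$. The functor $V\mapsto V\ot a$ is a braided equivalence $Z(\cS)\simeq Z(\cE)$ \cite{Sc}. Here the half-braiding of $V\ot a$ with a bimodule $X$ is $\gamma_{X,V}$. Since $A_i$ is commutative, multiplication $A_i\ot a_i\to a_i$ is an algebra homomorphism in $\cE_{ii}$. Its adjoint $A_i\to L_i$ is an algebra homomorphism, so its kernel is a proper ideal and vanishes. Two Lagrangian algebras have equal dimension by (F5).
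\end{proof}

Let $A,B$ be Lagrangian in a non-degenerate $\cC$. Then $\cC\simeq Z(\cC_A)$, so we may assume that $\cC=Z(\cE)$, $n=2$, $A=L_1$ and $B=L_2$. The category of defects in Theorems~\ref{thm:B} and~\ref{thm:D} is $\cM=\cE_{12}$, for any such $\cE$. In the fusion case it is the category of closed defects used in \cite{LZ}.

\section{Fiber products and relative tensor products}\label{sec:fiber}

In this section $\cC$ is a finite tensor category, not necessarily braided.

\subsection{Division algebra structure on limits}

A division algebra is simple, hence exact by (F1). Every non-zero right module map out of it is a monomorphism. The following lemma extends results of \cite[Section 4.1]{LZ}, from which the argument with nilpotent ideals is taken.

\begin{lemma}\label{lem:sub}
Every subalgebra $D$ of a division algebra $A$ is a division algebra. If $D$ is a common subalgebra of division algebras $A,B$, then $A\ot_DB\ne0$ and $D=A\times_{A\ot_DB}B$.
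\end{lemma}
\begin{proof}
For a non-zero right ideal $J\subset D$ we have $JA=A$. Hence $J^sA=A$ for all $s$, and $J$ is not nilpotent. So $D$ is exact. By (F3), $D/J=(D/J)\ot_DD$ embeds in $(D/J)\ot_DA=A/JA=0$. Thus $J=D$.

Again by (F3), the maps from $A$ and $B$ to $A\ot_DB$ are monomorphisms, and the cokernel of the second is $(A/D)\ot_DB$. The fiber product is therefore the kernel of $A\to A/D\to(A/D)\ot_DB$. The last arrow is a monomorphism, so this kernel is $D$.
\end{proof}

\begin{definition}
A \emph{link} from a division algebra $A$ to a division algebra $B$ is an $A$-$B$ bimodule $N$ with a non-zero morphism $p:\one\to N$ in $\cC$. We write $K(N)$ for the kernel of $A\ot B\to N$, $a\ot b\mapsto apb$.
\end{definition}

The map $B\to N$, $b\mapsto pb$, is a monomorphism. If $(N',p')$ is a link starting at $B$, then $N'=B\ot_BN'\to N\ot_BN'$ is a monomorphism as well. Hence $(N\ot_BN',p\ot p')$ is a link.

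Let $A_1,\dots,A_n$ be division algebras and $R=\prod A_i$. Consider a quiver on $\{1,\dots,n\}$, possibly with infinitely many arrows, in which there is a path from each vertex to each other vertex. Attach a link $(N_e,p_e)$ from $A_i$ to $A_j$ to every arrow $e:i\to j$. We call these data a \emph{network}. Its \emph{limit} is the subobject
\[
D=\{(a_i)\in R\mid a_ip_e=p_ea_j\text{ for all arrows }e:i\to j\}.
\]
It is a subalgebra, because $a_ia_i'p_e=a_ip_ea_j'=p_ea_ja_j'$. If there is an arrow $i\to j$, the kernel of $D\to A_i$ maps to zero in $A_j$. Following paths, we see that this kernel is zero. So $D$ is a common subalgebra, and it is a division algebra by Lemma~\ref{lem:sub}.

\subsection{From cospans to relative tensor products}

For a path $w$ in a network, let $(N_w,p_w)$ be the product of the links along $w$. The empty path at $i$ gives the link $(A_i,1)$.

\begin{theorem}\label{thm:descent}
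Let $D$ be the limit of a network. Then, for all $i,j$,
\[
\ker(A_i\ot A_j\to A_i\ot_DA_j)=\bigcap_{w:\,i\to j}K(N_w).
\]
\end{theorem}

\begin{lemma}\label{lem:density}
Let $x$ be a simple object in a finite $\cC$-module $\cX$. Suppose that every object of $\cX$ is a subquotient of $V\odot x$ for some $V\in\cC$. Then $[x,-]:\cX\to\cC_{[x,x]}$ is an equivalence.
\end{lemma}
\begin{proof}
Write $\cX=\cC_E$, and let $J\subset E$ be a nilpotent ideal. The submodule $xJ$ cannot equal $x$, so it is zero. Then $J$ annihilates all subquotients of the modules $V\ot x$. These include $E$, so $J=0$. Thus $\cX$ is exact by (F1). It is indecomposable, since the summand containing $x$ contains every object. Now apply (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Let $K_{ij}$ denote the right-hand side. Put $Q_{ij}=(A_i\ot A_j)/K_{ij}$ and $Q=\bigoplus Q_{ij}$, and let $q:R\ot R\to Q$ be the quotient map. Write $1_i$ for the unit of $A_i$. Since there is a path from $i$ to $j$, we have $q(1_i\ot1_j)\neq0$.

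\emph{Step 1: $Q$ is a coring.} The bimodule $R\ot R$ is a coalgebra in ${}_R\cC_R$. Its counit is multiplication, and its coproduct is $a\ot b\mapsto(a\ot1)\ot_R(1\ot b)$. We claim that both descend to $Q$. The counit vanishes on $A_i\ot A_j$ for $i\ne j$, and on $K_{ii}$ because of the empty path.

Objects of $\cC$ have finite length. So $Q_{ij}$ embeds in a finite direct sum $\bigoplus_wN_w$ over paths from $i$ to $j$, with $1\ot1\mapsto(p_w)_w$. By (F3), $Q_{ij}\ot_{A_j}Q_{jh}$ then embeds in a finite sum $\bigoplus_{w,w'}N_{ww'}$. The composite
\[
A_i\ot A_h\longrightarrow Q_{ij}\ot_{A_j}Q_{jh}\hookrightarrow\bigoplus_{w,w'}N_{ww'}
\]
sends $a\ot b$ to $(a\,p_{ww'}\,b)_{w,w'}$, so it vanishes on $K_{ih}$. Hence the coproduct descends.

\emph{Step 2: comodules.} Let $\cX$ be the category of right $R$-modules $X$ with a coaction $X\to X\ot_RQ$. The comonad $-\ot_RQ$ on $\cC_R$ is exact by (F3), and commutes with the left action of $\cC$. So $\cX$ is an abelian $\cC$-module. The forgetful functor $\cX\to\cC_R$ is exact and faithful, with right adjoint $T=-\ot_RQ$. In particular, $\cX$ has objects of finite length and finite-dimensional hom spaces. The functor $T$ preserves injectives, and each comodule $X$ embeds in $T(X)$ by its coaction. Thus $\cX$ has enough injectives. By adjunction, a simple comodule embeds in $T(Y)$ for some simple $Y\in\cC_R$, so there are finitely many simple comodules. Therefore $\cX$ is finite.

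\emph{Step 3: the comodule $R$.} Give $R$ the coaction $a\mapsto q(1\ot a)\in Q=R\ot_RQ$. A subcomodule is a right ideal, so it equals $\bigoplus_{i\in S}A_i$ for some set $S$. Its coaction takes values in $\bigoplus_{i\in S,\,h}Q_{ih}$. The coaction of $1_j$ has a non-zero component in $Q_{ij}$ for every $i$. Hence $S$ is empty or contains every vertex, and $R$ is simple in $\cX$.

The map $q:R\odot R\to Q=T(R)$ is an epimorphism of comodules. Any comodule $X$ embeds in $X\ot_RQ$. This is a quotient of $X\odot Q$, and hence of $(X\ot R)\odot R$. So Lemma~\ref{lem:density} applies to $x=R$.

\emph{Step 4: conclusion.} A morphism $f:V\to R$ defines a comodule map $V\odot R\to R$, $v\ot a\mapsto f(v)a$, exactly when $q(f\ot1)=q(1\ot f)$. This says that $f_ip_w=p_wf_j$ for all paths $w:i\to j$, which holds if and only if it holds for all arrows. Thus $[R,R]=D$ as a subalgebra of $R$.

By adjunction, $\Hom_\cX(V\odot R,Q)\simeq\Hom_\cC(V,R)$, where $f$ corresponds to $q(f\ot R)$. So $[R,Q]=R$, with evaluation map $q$. The right action of $D$ on it is multiplication, because $q(a\ot d)=q(ad\ot1)$ for $d$ in $D$. Since $[R,-]$ is an equivalence, evaluation induces an isomorphism $[R,Q]\ot_{[R,R]}R\to Q$. In other words, $q$ induces $R\ot_DR\simeq Q$. The $(i,j)$ component is the assertion.
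\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) Regard $(M,1)$ as a link from $A$ to $B$, and also as a link from $B$ to $A$. This is a network with limit $D=A\times_MB$. Its paths from $A$ to $B$ give the links $M_s$. Write $K_s=K_s(M)$. By Theorem~\ref{thm:descent}, $A\ot_DB=(A\ot B)/\bigcap_sK_s$.

Multiplying the last three factors gives a map of links $M_{s+1}\to M_s$, so $K_{s+1}\subset K_s$. Let $P_s=(A\ot B)/K_s\subset M_s$. By (F3), $P_s\ot_BM\ot_AM$ embeds in $M_{s+1}$. Hence $K_{s+1}=K(P_s\ot_BM\ot_AM)$ is determined by $K_s$. The sequence $K_s$ is therefore strictly decreasing until it becomes constant. The lengths of the bimodules $P_s$ start at $1$ or more and end at $\ell$, so the sequence is constant from $s=\ell-1$ on. Optimality is shown in Section~\ref{ex:polygon}.

(2) For $M=A\ot_DB$, the fiber product is $D$ by Lemma~\ref{lem:sub}. Then (1) gives $\bigcap K_s=K_0$, and so $K_1=K_0$. Conversely, let $M$ be a non-zero quotient algebra of $A\ot B$, so that $M=(A\ot B)/K_0$. If $K_1=K_0$, the sequence is constant, and (1) gives $M=A\ot_DB$ for $D=A\times_MB$.
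\end{proof}

\begin{remark}
Division algebras cannot be replaced by simple algebras. In $\Vect$, take $A=B=M=\mathrm{Mat}_2(k)$, with the identity and conjugation by a non-trivial unipotent matrix. The fiber product is $k[t]/(t^2)$. Our proof uses the finiteness of $\cC$ through (F1) and (F2), and we do not treat tensor categories that are not finite.
\end{remark}

\section{The classification of common subalgebras}\label{sec:class}

We keep the notation of Section~\ref{sec:defects}. Until the proof of Theorem~\ref{thm:C}, we put $\cC=Z(\cE)$.

\subsection{The bimodule description of defects}

For $0\ne x\in\cE_{ij}$, the cospan \eqref{eq:cospan} and the unit make $Z(x)$ a link from $L_i$ to $L_j$. We write $K(x)=K(Z(x))$, and $K(0)=L_i\ot L_j$.

\begin{lemma}\label{lem:compose}
For non-zero $x\in\cE_{ij}$ and $y\in\cE_{jh}$, there is an isomorphism of links $Z(x)\ot_{L_j}Z(y)\simeq Z(x\ot y)$.
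\end{lemma}
\begin{proof}
The functors $-\ot y$ and $x\ot-$ induce algebra homomorphisms $u:Z(x)\to Z(x\ot y)$ and $v:Z(y)\to Z(x\ot y)$. They satisfy
\[
u\lambda_x=\lambda_{x\ot y},\qquad u\rho_x=v\lambda_y,\qquad v\rho_y=\rho_{x\ot y}.
\]
So $\mu=m(u\ot v)$ descends to a map of links $Z(x)\ot_{L_j}Z(y)\to Z(x\ot y)$.

Let $I$ be the right adjoint of the surjective tensor functor $\cC\to\cE_{jj}$. Put $X=x^R\ot x$ and $Y=y\ot y^L$. Moving an object of $\cC$ past $x$ by its half-braiding and taking mates, we obtain
\[
Z(x)\simeq I(X),\qquad Z(y)\simeq I(Y),\qquad Z(x\ot y)\simeq I(X\ot Y).
\]
Represent morphisms $V\to Z(x)$ and $W\to Z(y)$ by $f:x\ot V\to x$ and $g:W\ot y\to y$. Their product under $\mu$ is represented by $f\ot g$, whose mate is the tensor product of the mates of $f$ and $g$. Thus $\mu$ is the lax monoidal structure of $I$. The special cases $y=\one_j$ and $x=\one_j$ show that the two actions of $L_j=I(\one_j)$ also come from this structure. The claim now follows from (F4).
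\end{proof}

Fix $i,j$, and identify $\cE_{ij}$ with the category of finite-dimensional left modules over a finite-dimensional $k$-algebra $\Lambda$. Then $\cE_{ij}^\op\boxtimes\cE_{ij}$ is the category of $\Lambda$-bimodules, with $x\boxtimes y=\Hom_k(x,y)$. We let $L_i$ act on $[x,y]$ by postcomposition with $\lambda_y$, and $L_j$ by precomposition with $\rho_x$.

\begin{proposition}\label{prop:Psi}
The assignment $x\boxtimes y\mapsto[x,y]$ defines an equivalence $\Psi:\cE_{ij}^\op\boxtimes\cE_{ij}\to{}_{L_i}\cC_{L_j}$. There is an isomorphism $\Psi(\Lambda)\simeq L_i\ot L_j$ that identifies $\Psi(\mathrm{Ann}_\Lambda x)$ with $K(x)$ for every $x$.
\end{proposition}
\begin{proof}
By (F7) and (F2), we have equivalences
\[
\cE_{ji}\boxtimes\cE_{ij}\simeq\Fun_\cC(\cE_{ii},\cE_{jj})\simeq{}_{L_i}\cC_{L_j},
\]
where the second sends $G$ to $[\one_j,G(\one_i)]$. The image of $x^R\boxtimes y$ is $[\one_j,x^R\ot y]$, on which $L_i$ acts through $x^R\ot\alpha_y$ and $L_j$ acts by precomposition. The $\cC$-module functor $x\ot-$ is left adjoint to $x^R\ot-$. This adjunction identifies the bimodule with $[x,y]$, and proves the first claim.

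Let $U$ be the $\Lambda$-bimodule with $\Psi(U)=L_i\ot L_j$. Naturally in $x$ and $y$,
\begin{align*}
\Hom_\Lambda(U\ot_\Lambda x,y)&\simeq\Hom_{\Lambda|\Lambda}(U,\Hom_k(x,y))\simeq\Hom_{L_i|L_j}(L_i\ot L_j,[x,y])\\
&\simeq\Hom_\cC(\one,[x,y])\simeq\Hom_\Lambda(x,y).
\end{align*}
By the Yoneda lemma, this composite is induced by an isomorphism $U\ot_\Lambda-\simeq\id$, that is, by a bimodule isomorphism $U\simeq\Lambda$. Now take $y=x$ and follow $\id_x$. It corresponds to the action map $\Lambda\to\Hom_k(x,x)$, and also to the bimodule map $L_i\ot L_j\to[x,x]$ given by the unit. So their kernels correspond.
\end{proof}

\begin{corollary}\label{cor:ideals}
The maps $K\mapsto\{x\mid K\subset K(x)\}$ and $\cN\mapsto\bigcap_{x\in\cN}K(x)$ are inverse bijections between the sub-bimodules of $L_i\ot L_j$ and the topologizing subcategories of $\cE_{ij}$. Each such subcategory is generated by one object.
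\end{corollary}
\begin{proof}
By Proposition~\ref{prop:Psi}, we may replace sub-bimodules by ideals of $\Lambda$, and $K(x)$ by $\mathrm{Ann}_\Lambda x$. An ideal $J$ is the annihilator of $\Lambda/J$. If $J$ is the common annihilator of a topologizing subcategory $\cN$, then $\Lambda/J$ embeds in a finite direct sum of objects of $\cN$. So $\cN$ consists of all $\Lambda/J$-modules, and it is generated by $\Lambda/J$.
\end{proof}

\subsection{The correspondence with subcategories}

Let $D$ be a common subalgebra of $L_1,\dots,L_n$, and let $K^D_{ij}$ be the kernel of $L_i\ot L_j\to L_i\ot_DL_j$. Define $\cE^D=\bigoplus\cE^D_{ij}$ by
\[
\cE_{ij}^D=\{x\in\cE_{ij}\mid\lambda_x|_D=\rho_x|_D\}=\{x\in\cE_{ij}\mid K^D_{ij}\subset K(x)\}.
\]
A tensor subcategory $\cF\subset\cE$ is \emph{connected} if all $\cF_{ij}$ are non-zero.

\begin{lemma}\label{lem:ED}
$\cE^D$ is a connected tensor subcategory.
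\end{lemma}
\begin{proof}
Each $\cE^D_{ij}$ is topologizing and non-zero, by Corollary~\ref{cor:ideals} and Lemma~\ref{lem:sub}. Let $e:D\to\one$ be the morphism in $\cE$ with components $\varepsilon_i|_D$. An object $x$ lies in $\cE^D$ if and only if
\begin{equation}\label{eq:fix}
(e\ot x)\,\gamma_{x,D}=x\ot e .
\end{equation}
This holds for $\one$ and is preserved by tensor products. Suppose it holds for $x$. Naturality of $\gamma$ with respect to $\mathrm{ev}:x^L\ot x\to\one$, followed by \eqref{eq:fix}, gives
\[
\mathrm{ev}\circ\big(((e\ot x^L)\gamma_{x^L,D})\ot x\big)(x^L\ot\gamma_{x,D})=\mathrm{ev}\ot e=\mathrm{ev}\circ(x^L\ot e\ot x)(x^L\ot\gamma_{x,D}).
\]
Cancelling the isomorphism $x^L\ot\gamma_{x,D}$ and taking mates, we get \eqref{eq:fix} for $x^L$. The case of $x^R$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:paths}
Consider a network whose links are $Z(x_e)$ for non-zero defects $x_e$, and let $D$ be its limit. Then $\cE^D_{ij}$ is the topologizing subcategory generated by the tensor products $x_w$ of the defects along the paths $w:i\to j$. Here the empty path at $i$ gives $\one_i$.
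\end{proposition}
\begin{proof}
By Lemma~\ref{lem:compose}, the link of a path $w$ is $Z(x_w)$. So Theorem~\ref{thm:descent} gives $K^D_{ij}=\bigcap_wK(x_w)$. A topologizing subcategory contains all $x_w$ exactly when its sub-bimodule in Corollary~\ref{cor:ideals} lies in this intersection.
\end{proof}

\begin{theorem}\label{thm:multi}
The map $D\mapsto\cE^D$ is an anti-isomorphism from the poset of common subalgebras of $L_1,\dots,L_n$ to the poset of connected tensor subcategories of $\cE$. If a family of non-zero defects forms a connected graph on $\{1,\dots,n\}$, then the limit of their cospans \eqref{eq:cospan} corresponds to the tensor subcategory that they generate.
\end{theorem}
\begin{proof}
Let $\cF$ be a connected tensor subcategory. Form a network with one arrow $i\to j$ for each isomorphism class of non-zero objects of $\cF_{ij}$. All the products $x_w$ lie in $\cF$, so Proposition~\ref{prop:paths} gives $\cF=\cE^D$ for the limit $D$. This proves surjectivity.

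Clearly $D\subset D'$ implies $\cE^{D'}\subset\cE^D$. Conversely, the latter inclusion gives $K^D_{ij}\subset K^{D'}_{ij}$ by Corollary~\ref{cor:ideals}. Lemma~\ref{lem:sub}, applied to each pair $(L_i,L_j)$, shows that
\[
D=\{(a_i)\mid a_i\ot1-1\ot a_j\in K^D_{ij}\text{ for all }i,j\},
\]
and likewise for $D'$. Hence $D\subset D'$.

For a connected family, the limit is a common subalgebra because all $\lambda_x$ and $\rho_x$ are monomorphisms. It is the largest $D$ such that $\cE^D$ contains the family. So it corresponds to the smallest tensor subcategory containing the family, which is connected.
\end{proof}

The next proposition is contained in \cite[Theorem 4.10]{DMNO} in the fusion case. The computation of locality follows \cite[Section 2]{SY2}.

\begin{proposition}\label{prop:local}
There is a braided equivalence $\cC_D^\loc\simeq Z(\cE^D_{11})$.
\end{proposition}
\begin{proof}
Put $\cS=\cE_{11}$ and $\cF=\cE^D_{11}$. Identify $\cC$ with $Z(\cS)$, and $D$ with its image in $L_1$. Let $Z(\cF;\cS)$ be the finite tensor category of objects of $\cS$ equipped with a half-braiding with $\cF$. The restriction functor $\cC\to Z(\cF;\cS)$ is surjective \cite[Lemma 4.6]{Sh}. Let $I$ be its right adjoint. Then $I(\one)$ is the largest subobject of $L_1$ on which $\lambda_x=\rho_x$ for all $x\in\cF$. This is $D$, by Theorem~\ref{thm:multi} for $\cS$. So $I:Z(\cF;\cS)\simeq\cC_D$ by (F4).

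The counit $\epsilon_X:I(X)\to X$ is an epimorphism, and the action $I(X)\ot D\to I(X)$ is adjoint to $\epsilon_X\ot e$. Naturality of half-braidings gives
\[
(\epsilon_X\ot e)\,c_{D,I(X)}\,c_{I(X),D}=(e\ot X)\,\gamma_{X,D}\,(\epsilon_X\ot D).
\]
Hence $I(X)$ is local if and only if $X$ satisfies \eqref{eq:fix}, that is, $X\in Z(\cF)$. The resulting equivalence is braided because $(\epsilon_Y\ot\epsilon_X)c_{I(X),I(Y)}=c_{X,Y}(\epsilon_X\ot\epsilon_Y)$ for $X,Y\in Z(\cF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The category $\cM_D=\cE^D_{12}$ is saturated by Lemma~\ref{lem:ED}. By Corollary~\ref{cor:ideals} and Lemma~\ref{lem:sub}, the conditions $\cM_{D'}\subset\cM_D$, $K_{12}^D\subset K_{12}^{D'}$ and $D\subset D'$ are equivalent. Given a saturated $\cN$, form the network of all non-zero $x\in\cN$ and their duals $x^L$. The products along paths from $1$ to $2$ lie in $\cN$. So $\cN=\cM_D$ for the limit $D$, by Proposition~\ref{prop:paths}. This proves (1).

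The fiber product $A\times_{Z(x)}B$ is the largest $D$ with $x\in\cM_D$. Together with (1), this gives the first claim of (2). The second holds because $\cM_D$ is generated by one object.

For (3), note that $x^L\in\cE^D$. Thus $D$ is also the limit of the network formed by $x$ and $x^L$. By Proposition~\ref{prop:paths}, the tensor subcategory $\cE^D_{11}$ is generated by $x\ot x^L$. Now apply Proposition~\ref{prop:local}.
\end{proof}

\begin{corollary}\label{cor:max}
Every maximal common subalgebra of two Lagrangian algebras comes from a simple defect. Their number is at most the number of simple objects of $\cM$.
\end{corollary}
\begin{proof}
A minimal saturated subcategory is generated by any of its simple objects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
View the $A_i$ as algebras in $Z(\cC)$, with half-braidings $c_{A_i,-}^{-1}$. This does not change their subalgebras. Carry out the construction of Proposition~\ref{prop:realize} with $\cS=\cC$ and $a_i=A_i$. It gives $\cE={}_R\cC_R$ and $A_i\subset L_i$. For $X\in\cE_{ij}$, the restriction of $\alpha_X$ to $A_i$ is $l$, and the restriction of $\beta_X$ to $A_j$ is $r\circ c_{A_j,X}$. So the category in the statement is $\cE^D$.

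In particular, the subalgebra $A_i\subset L_i$ corresponds to $\cC_{A_i}\subset\cE_{ii}$ under Theorem~\ref{thm:multi} for $\cE_{ii}$. Hence a common subalgebra $D$ of the $L_i$ projects into $A_i$ if and only if $\cE^D_{ii}\supset\cC_{A_i}$. The assertion is the restriction of Theorem~\ref{thm:multi} to these $D$.
\end{proof}

\section{The bulk domain wall}\label{sec:wall}

In this section we prove Theorem~\ref{thm:D}, and we use its notation. We first recall the bimodule structure on $\cC_M$ from \cite[Section 4.2]{LZ}. For $P\in\cC_M$, let $r_A,r_B$ be the restrictions of the action, and set
\[
\alpha_P=r_A\,c_{A,P},\qquad\beta_P=r_B\,c_{P,B}^{-1}.
\]
These are $M$-module maps, since $M$ is central. An object $X\in\cC_A$ acts by $X\ot_AP$, formed with $\alpha_P$. An object $Y\in\cC_B$ acts by $P\ot_BY$, on which $M$ acts through $c_{M,Y}^{-1}$.

\subsection{Arbitrary condensable algebras}

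\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
The free module functors make $\cC_M$ a $\cC$-$\cC$ bimodule. By (F2), a left $\cC$-module endofunctor has the form $F=-\ot_MX$ with $X\in{}_M\cC_M$. A compatible right $\cC$-module structure on $F$ is a family of bimodule isomorphisms $\sigma_V:X\ot V\to V\ot X$, natural and multiplicative in $V$. Here $M$ crosses $V$ by $c_{M,V}^{\pm1}$. The condition that $\sigma_V$ be a bimodule map says that both actions of $M$ on $(X,\sigma^{-1})$ are morphisms in $\cZ$. Therefore
\[
\Fun_{\cC|\cC}(\cC_M,\cC_M)\simeq{}_M\cZ_M ,
\]
and composition corresponds to $\ot_M$ in the reverse order. From now on $c$ denotes the braiding of $\cZ$, so that $\sigma_V=c_{X,V}$.

Every $A$-module is canonically a coequalizer of free modules, and $F$ is right exact. So the left $\cC$-module structure of $F$ extends in at most one way to a $\cC_A$-module structure. It extends exactly when $F(\alpha_P)=\alpha_{F(P)}$ for all $P$. Likewise, the right module structure extends to $\cC_B$ exactly when $F$ preserves the maps $r_B:P\ot B\to P$. Both conditions are equalities of left $\cC$-module transformations, so it suffices to check them at $P=M$. Thus $\cW$ is the full subcategory of ${}_M\cZ_M$ on the objects $X$ whose restricted actions satisfy
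\begin{equation}\label{eq:cb}
l_A=r_A\,c_{A,X},\qquad r_B=l_B\,c_{X,B}.
\end{equation}

Now start with any $A$-$B$ bimodule $(X,l_A,r_B)$ in $\cZ$, with total action $t:A\ot X\ot B\to X$. Define $r_A$ and $l_B$ by \eqref{eq:cb}. By commutativity of $A$ and $B$, these are actions that commute with $l_A$ and $r_B$, respectively. The maps $r_A(l_B\ot A)$ and $l_B(B\ot r_A)$ agree, since each is the inverse half twist on three strands followed by $t$. Naturality of $c$ also gives
\begin{align*}
l_B(B\ot l_A)(c_{A,B}\ot X)&=t(A\ot c_{X,B}^{-1})=l_A(A\ot l_B),\\
r_A(r_B\ot A)(X\ot c_{A,B})&=t(c_{A,X}^{-1}\ot B)=r_B(r_A\ot B).
\end{align*}
So $A$-$B$ bimodules are the same as bimodules over the algebra $A\ot B$ that satisfy \eqref{eq:cb}.

The left action of $A\ot B$ factors through $M$ if and only if $l_A=r_B\,c_{X,D}^{-1}$ on $D\ot X$. The right action does so if and only if $l_A=r_B\,c_{D,X}$ on $D\ot X$. Together, these say that $r_B$ makes $X$ a local $D$-module, whose associated left action is the restriction of $l_A$. This is precisely an $A$-$B$ bimodule in $\cZ_D^\loc$.

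If $\cC$ is non-degenerate, then $\cZ\simeq\overline\cC\boxtimes\cC$, with $A,B,D$ in the second factor. This gives the second formula.
\end{proof}

\subsection{Lagrangian algebras}

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
We have $\cC=Z(\cE)$ and $\cM=\cE_{12}$. For $x\in\cM_D$, the algebra homomorphism $A\ot B\to Z(x)$ factors through $M$. So $[x,y]$ is a right $M$-module for every $y\in\cM$. The internal hom is exact in each variable by Proposition~\ref{prop:Psi}. We obtain an exact $\cC$-module functor
\[
\Theta:\cM_D^\op\boxtimes\cM\to\cC_M,\qquad x\boxtimes y\mapsto[x,y].
\]
By Lemma~\ref{lem:central}, $\Theta$ carries $\id\boxtimes\alpha$ to $\alpha$ and $\id\boxtimes\beta$ to $\beta$.

The functor $\cC_M\to{}_A\cC_B$, $P\mapsto(P,\alpha_P,r_B)$, is exact. It is fully faithful because $M$ is a quotient of $A\ot B$. Its composite with $\Theta$ is the restriction of $\Psi$. Let $J\subset\Lambda$ be the ideal corresponding to $\cM_D$. The domain of $\Theta$ consists of the $\Lambda$-bimodules annihilated by $J$ on the right, and this is a topologizing subcategory. Hence $\Theta$ is fully faithful, and its essential image is stable under quotients. The image contains $M\simeq\Theta(\Lambda/J)$, and therefore all free modules $V\ot M$. So $\Theta$ is an equivalence.

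We next compare the bimodule structures. In $\cC_M$, identify $P\ot Y$ with $Y\ot P$ by $c_{P,Y}$. In $\cM$, use the half-braiding of $Y$ in the same way, together with $\cE_{11}\simeq\cC_A$ and $\cE_{22}\simeq\cC_B$. In both categories the actions on an object $P$ are then
\begin{align*}
X\odot P&=\mathrm{coeq}\big(r_X\ot P,\ X\ot\alpha_P\big),\\
P\odot Y&=\mathrm{coeq}\big(l_Y\ot P,\ (Y\ot\beta_P)(c_{B,Y}\ot P)\big),
\end{align*}
with constraints induced by the left $\cC$-action and the braiding of $\cC$. These formulas involve only data preserved by $\Theta$. So $\Theta$ is an equivalence of $\cC_A$-$\cC_B$ bimodules.

Module functor categories commute with Deligne products \cite[Section 2.3]{KZ}. With (F6), this gives
\[
\cW\simeq\Fun(\cM_D^\op,\cM_D^\op)\boxtimes\Fun_{\cC_A|\cC_B}(\cM,\cM)\simeq\Fun(\cM_D^\op,\cM_D^\op)\boxtimes\cC .
\]
The centers $Z(\cC_A)\simeq\cC\simeq Z(\cC_B)$ act only on $\cM$, both by $V\mapsto V\ot-$.

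If $\cC$ is semisimple, so are $\cE_{11}$ and its exact module $\cM$. We may then take $\Lambda$ to be a product of copies of $k$. The action map $\Lambda/J\to\prod_t\Hom_k(x_t,x_t)$ is an isomorphism. Its image under $\Psi$ is the algebra homomorphism $M\to\prod_tZ(x_t)$.
\end{proof}

\begin{corollary}\label{cor:hopf}
In the situation of Theorem~\ref{thm:D}(2), $M$ is simple if and only if $\cM_D\simeq\Vect$. In that case $\cC_D^\loc\simeq Z(\Rep H)$ for a finite-dimensional Hopf algebra $H$.
\end{corollary}
\begin{proof}
By Section~\ref{sec:center} and Proposition~\ref{prop:Psi}, the ideals of $M$ correspond to those of $\Lambda/J$. This proves the first claim. If $\cM_D\simeq\Vect$, the action of $\cE^D_{11}$ on $\cM_D$ is a fiber functor. So $\cE_{11}^D\simeq\Rep H$ by \cite[Theorem 5.3.12]{EGNO}, and Proposition~\ref{prop:local} applies.
\end{proof}

For semisimple $\cC$, the algebra $M$ is a product of simple algebras. So ``simple'' and ``indecomposable'' agree, and the last assertion of \cite[Theorem 1.1]{LZ} is the case $\ell=1$ of Theorem~\ref{thm:D}(2).

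\subsection{When the wall is trivial}

\begin{proof}[Proof of Theorem~\ref{thm:D}(3)]
The conditions are sufficient by part (2) and Corollary~\ref{cor:hopf}. Conversely, suppose that the functor is an equivalence. Under part (1) it becomes $\overline\cC\to{}_A(\cZ_D^\loc)_B$, $V\mapsto V\ot M$. So $\cW$ is a finite tensor category of dimension $d=\FP\cC$. Its unit $M$ is simple, and hence $M$ is a simple algebra.

Write $d_A,d_B,d_D$ for the dimensions of $A,B,D$ in $\cC$. Consider the functor $\Phi:\cZ_D^\loc\to{}_A(\cZ_D^\loc)_B$, $X\mapsto A\ot_DX\ot_DB$. As a right $M$-module, $\Phi(X)$ is the free module $X\ot_DM$. So $\Phi(X)\ot_M\Phi(Y)\simeq X\ot_D\Phi(Y)\simeq\Phi(X\ot_DY)$, and $\Phi$ is a tensor functor. It is surjective, and its right adjoint is the forgetful functor. The dimension of $M=A\ot_DB$ in $\cZ_D^\loc$ is $d_Ad_B/d_D^2$. By (F4) and (F5),
\[
d=\frac{d^2/d_D^2}{d_Ad_B/d_D^2},\qquad\text{that is,}\qquad d_Ad_B=d .
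\]

The functor $V\mapsto V\ot M$ is the braided tensor functor $\overline\cC\to\cZ_A^\loc$, $V\mapsto V\ot A$, followed by the faithful functor $-\ot_DB$. So $\overline\cC\to\cZ_A^\loc$ is fully faithful, and $d\le d^2/d_A^2$. Thus $d_A^2\le d$, and similarly $d_B^2\le d$. Since $d_Ad_B=d$, both are equalities. It follows that $\overline\cC\simeq\cZ_A^\loc$, which is non-degenerate. Now (F5) shows that $A$ and $B$ are Lagrangian.
\end{proof}

\section{Examples}\label{sec:examples}

We take $k=\mathbb C$, except in the last example.

\subsection{Polygons}\label{ex:polygon}

Let $G$ be the symmetry group of a regular $m$-gon, $m\ge3$. We work in $\Rep G$, or in the modular category $Z(\Vect_G)$ that contains it. Let $A$, $B$ and $M$ be the algebras of functions on the vertices, the edges, and the incident vertex-edge pairs. The incidence graph is a cycle of length $2m$, so $D=\one$. The orbits of $G$ on vertex-edge pairs are labeled by the odd distances in this cycle. Hence $A\ot B$ has length $\ell=\lceil m/2\rceil$.

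The object $M_s$ consists of the functions on walks of length $2s+1$ from a vertex to an edge. So $K_s(M)$ consists of the functions that vanish on all pairs at distance at most $2s+1$. It is zero exactly when $s\ge\ell-1$. Thus the bound in Theorem~\ref{thm:A} is attained for every $\ell\ge2$.

\subsection{The double Ising category}

Let $\cE=\mathrm{Mat}_2(\mathbf{Ising})$, so that $A=B$ and $\cM=\mathbf{Ising}$. The saturated subcategories have the following sets of simple objects.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
simple objects of $\cM_D$ & $\FP D$ & $\cW$\\
\hline
$\{\one\}$ or $\{\psi\}$ & $4$ & $\cC$\\
$\{\sigma\}$ & $2$ & $\cC$\\
$\{\one,\psi\}$ & $2$ & $\mathrm{Mat}_2(\cC)$\\
$\{\one,\sigma,\psi\}$ & $1$ & $\mathrm{Mat}_3(\cC)$\\
\hline
\end{tabular}
\end{center}
In the second and third rows, $\cE^D_{11}$ and $\cE^D_{22}$ are generated by $\psi$. So these two common subalgebras have the same image in $A$ and the same image in $B$. They differ only in how the images are identified, and yet their domain walls differ.

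\subsection{$G=S_5$}

Consider the Lagrangian algebras in $Z(\Vect_{S_5})$ attached to $H=\langle(12)\rangle$ and $K=\langle(123)\rangle$. Two maximal common subalgebras are exhibited in \cite[Section 5.2]{LZ}. We can now find all of them.

The simple defects are the $20$ double cosets $HgK$. A non-empty union $U$ of double cosets is saturated if and only if $UU^{-1}U\subset U$. This means that $U=Jg$ for a subgroup $J$ containing $H$ and $gKg^{-1}$, and then $\cC_D^\loc\simeq Z(\Vect_J)$. Of the ten conjugates of $K$, three generate $S_3$ together with $H$, one generates $\mathbb Z_6$, and six generate $S_4$. In $S_4$ all subgroups of order three are conjugate, so every saturated $U$ contains one with $|J|=6$. The normalizer of $K$ has order $12$. Hence there are exactly $4\cdot12/6=8$ maximal common subalgebras, six with $J\simeq S_3$ and two with $J\simeq\mathbb Z_6$.

\subsection{A symmetric category}

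Let $\cC=\Rep G$, and let $A$ be the algebra of functions on $G$. Then $\cC_A\simeq\Vect$, so the subcategories of $\cC_A$ cannot distinguish subalgebras of $A$. On the other hand, ${}_A\cC_A\simeq\Vect_G$. For $n=1$, Theorem~\ref{thm:C} is the classical correspondence between subalgebras of $A$ and subgroups of $G$. For $A_1=A_2=A$, it matches common subalgebras with cosets of subgroups.

\subsection{A non-semisimple category}

Let $k$ have characteristic $p$, and take $\cE=\mathrm{Mat}_2(\Rep\mathbb Z_p)$ and $D=\one$. Then $\cM_D=\Rep\mathbb Z_p$ and $\Lambda=k[t]/(t^p)$. The ideals of $M=A\ot B$ form a chain of length $p$. So $M$ is indecomposable but not simple, and $\cC\to\cW$ is not an equivalence. Thus ``simple'' cannot be weakened to ``indecomposable'' in Theorem~\ref{thm:D}(3). Here $D$ comes from the regular representation, and from no semisimple defect.

\end{document}
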